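# Short Proofs of Polynomial Kernel and Incompressibility for Prison-Free Edge Deletion and Completion

Claude

*Autonomous unpublished manuscript*

**Abstract.** The *prison* is the graph obtained from $K_5$ by removing two edges with a common end. Prison-Free Edge Deletion asks whether all induced prisons of a graph can be eliminated by deleting at most $k$ edges. Bel Houari-Durand, Eiben and Wahlström (STACS 2025) proved that this problem has a polynomial kernel, which refuted a conjecture of Marx and Sandeep. We give a short, self-contained proof of their theorem. The kernel uses the sunflower lemma, two reduction rules and a greedy marking rule. It never computes a graph decomposition, and a single covering lemma supplies the structure needed to bound its size. We also give a short proof of their companion result, that Prison-Free Edge Completion is incompressible, by a direct composition from 3-SAT.

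## 1 Introduction

Fix a graph $H$, and call a graph *$H$-free* if none of its induced subgraphs is isomorphic to $H$. An instance of $H$-Free Edge Deletion is a pair $(G,k)$, and a *solution* is a set of at most $k$ edges whose removal leaves $G$ $H$-free. In $H$-Free Edge Completion, edges are added instead. Both problems are fixed-parameter tractable in $k$ [3]. The harder question is whether they have a *polynomial kernel*: a polynomial-time algorithm that turns $(G,k)$ into an equivalent instance whose size and parameter are polynomial in $k$. The obstacle is that a modification which destroys one copy of $H$ may create another.

For deletion, polynomial kernels are known when $H$ is a clique, $P_3$ [9], $P_4$ [10], the paw [7, 14], the diamond [5] or, very recently, the claw [15]. The first negative example is due to Kratsch and Wahlström [11]. Cai and Cai [4] then gave lower bounds for long paths, for cycles of length at least four, and for non-complete 3-connected graphs. Marx and Sandeep [12] proposed that nothing of interest happens beyond four vertices.

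**Conjecture 1** ([12]). *If $H$ has at least five vertices, at least two edges and at least one non-edge, then $H$-Free Edge Deletion has no polynomial kernel.*

Bel Houari-Durand, Eiben and Wahlström [1] disproved this with a kernel on $O(k^{65})$ vertices for the prison. They also ruled out a polynomial kernel for Prison-Free Edge Completion. Tian, Pan and Xiao [13] have since obtained a deletion kernel on $O(k^{5/2}\sqrt{\log k})$ vertices. They design a verification procedure for solutions and re-encode it as a new graph, using Boolean matrix tests and lossless expanders. Both kernels take considerable work. The aim of this paper is an elementary proof that a polynomial kernel exists, and we do not compete with the bound of [13].

### 1.1 Our results

Our main contribution is the proof of Theorem 3 below, which is contained in Sections 2 and 4. Its only external ingredient is the sunflower lemma.

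**Prison-free graphs.** We need one real fact about prison-free graphs, which is part of the structure theorem of [1]: a maximal complete multipartite set with at least four parts contains every common neighbour of each of its edges. We include a proof.

**Lower bound for prison-free completion.** The proof in [1] first establishes hardness of approximation with a nearly quadratic additive gap, and then composes gap instances. We bypass the gap theorem, and do not reprove it, by translating a Boolean formula directly into a graph. Selecting an instance along a binary tree, and using many copies of a gadget to forbid an edge, are established techniques [1, 4, 11].

**Theorem 2** ([1]). *Prison-Free Edge Completion has no polynomial kernel parameterized by $k$ unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$.*

**Kernel for prison-free deletion.** The outline comes from [1]. We find a modulator $S$ with the sunflower lemma, delete forced edges, remove prison-free pieces that do not interact with the rest of the graph, and mark vertices. The idea of charging multipartite subgraphs to edges of $G[S]$ is also from [1]. As in [13], we call the five-vertex sets that deletions can turn into prisons *dense*.

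The simplification has two sources. First, [1] partitions the edges of $G-S$ into complete multipartite graphs, with separate arguments for two, three and more parts, and determines how $S$ attaches to each of them. This takes nine lemmas. We only *cover* the dense sets, by one multipartite set for each edge of $G[S]$, and this takes one lemma with no such distinction. Second, we mark a vertex only when too few marked vertices can take its place in a dense set. Correctness of the marking is then almost immediate, and we never need to know how $S$ attaches to the rest of the graph.

**Theorem 3.** *Prison-Free Edge Deletion has a polynomial kernel. More precisely, in polynomial time one can either correctly reject $(G,k)$ or compute an equivalent instance $(G',k')$ in which $k'\le k$ and $G'$ is a subgraph of $G$ with $O(k^{52})$ vertices.*

**Structure of the paper.** Section 2 contains the facts about prison-free graphs. Section 3 proves Theorem 2 and Section 4 proves Theorem 3; these two sections are independent. Section 5 concludes.

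## 2 Structure of prison-free graphs

Graphs are finite and simple. A *prison of $G$* is a set of five vertices that induces a prison. A vertex set *contains* an edge if it contains both ends, and a vertex *sees* an edge if it is adjacent to both ends. A prison can be described in two ways:

- a $K_4$ and a fifth vertex with exactly two neighbours in it;
- an edge and three vertices that see it and span exactly one edge.

We call a vertex set *multipartite* if "equal or non-adjacent" is an equivalence relation on it, that is, if it induces a complete multipartite graph. The equivalence classes are its *parts*. A set is multipartite exactly when no three of its vertices span exactly one edge. Hence a multipartite set contains no prison, and in a prison-free graph the vertices that see a given edge form a multipartite set.

A vertex set $B$ is *closed* if no vertex outside $B$ sees an edge contained in $B$.

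**Lemma 4.** *Let $B$ be closed in $G$, and let $P$ be a prison of some spanning subgraph of $G$. If $P$ contains an edge of $G[B]$, then $P\subseteq B$.*

*Proof.* Two vertices $u,v\in P$ are adjacent to all other vertices of $P$. Each of them is an end of the given edge or sees it, so $u,v\in B$. The remaining vertices of $P$ see $uv$. ∎

**Lemma 5.** *Let $B$ be a multipartite set with at least four parts, and let $v\notin B$ see an edge of $G[B]$. Then $B\cup\{v\}$ is multipartite or contains a prison.*

*Proof.* Suppose that it contains no prison. Extend the edge seen by $v$ to a $K_4$ in $B$. As $v$ cannot have exactly two neighbours in this $K_4$, it is adjacent to all vertices of a triangle $T\subseteq B$. If $v$ is adjacent to all of $B$, we are done. Otherwise let $x\in B$ be a non-neighbour of $v$, and let $C$ be the part of $x$.

If $v$ had a neighbour $y\in C$, then $v,x,y$ and two vertices of $T\setminus C$ would form a prison. So $v$ has no neighbour in $C$, and in particular $T\cap C=\emptyset$. If $v$ had a non-neighbour $y$ in another part $C'$, then $v,x,y$ and two vertices of $T\setminus C'$ would form a prison. Thus $N(v)\cap B=B\setminus C$, and $v$ can be added to the part $C$. ∎

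**Corollary 6.** *In a prison-free graph, let $B$ be an inclusion-maximal multipartite set that contains a $K_4$. Then $B$ is closed, and it includes every multipartite set with which it shares a $K_4$.*

*Proof.* The first claim follows from Lemma 5. If a multipartite set $Y$ shares a four-vertex clique $K$ with $B$, then every vertex of $Y\setminus K$ has at least three neighbours in $K$, and so sees an edge of $G[B]$. ∎

## 3 Incompressibility of Prison-Free Edge Completion

We use the following special case of the cross-composition theorem of Bodlaender, Jansen and Kratsch [2]. Suppose that a polynomial-time algorithm maps any 3-CNF formulas $\varphi_1,\dots,\varphi_t$, each with at most $n$ literal occurrences, to an instance of a parameterized problem $Q$. Suppose that its parameter is $(n+\log t)^{O(1)}$, and that it is a yes-instance exactly when some $\varphi_i$ is satisfiable. Then $Q$ has no polynomial kernel unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$.

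### 3.1 From a formula to a graph

We may assume that no formula or clause is empty. Write $\Phi=\varphi_1\vee\dots\vee\varphi_t$ as a rooted tree whose leaves are literals and whose inner nodes are binary AND and OR nodes, with the outer disjunction balanced. A *witness* is a subtree that contains the root, both children of each of its AND nodes, exactly one child of each of its OR nodes, and no two complementary literals. Then $\Phi$ is satisfiable if and only if it has a witness, and every witness has at most $c=2n+\lceil\log_2t\rceil$ nodes.

Put $k=\binom{c+6}{2}$. We build a graph $G$ from the tree as follows.

1. Add a clique of six *hubs* $a_0,a_1,b_0,b_1,\top,\bot$.
2. Join every node $p$ to a hub $h(p)$, chosen from the root downwards. The root gets $a_0$, and is also joined to $a_1$. The children of an AND node $p$ both get $h(p)$. The children of an OR node $p$ get $b_0$ and $b_1$ respectively if $h(p)\in\{a_0,a_1\}$, and get $a_0$ and $a_1$ otherwise.
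3. Call the following independent sets *ties*: the positive leaves together with $\top$; the negative leaves together with $\bot$; and, for each variable, the leaves in which it occurs. For each tie $U$, add $2k+1$ new vertices, its *guards*, each with neighbourhood $U$.

### 3.2 Correctness of the composition

**Lemma 7.** *If $(G,k)$ has a solution, then $\Phi$ has a witness.*

*Proof.* Add the edges of a solution to $G$, and work in the resulting prison-free graph. Let $B$ be a maximal multipartite set containing the hubs. It is closed by Corollary 6.

The root sees $a_0a_1$, so it lies in $B$. If an AND node $p$ lies in $B$, then so do its children, since they see the edge between $p$ and $h(p)$. If an OR node $p$ lies in $B$, then it has a child $q$ such that $p$ is adjacent to $h(q)$, because the hubs of the two children lie in different parts. This child sees the edge between $p$ and $h(q)$, so $q\in B$.

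Every tie $U$ has a guard that is incident with no added edge. This guard is adjacent to at most one hub, so it is not in $B$. As $B$ is closed, $U\cap B$ lies within one part. Thus the positive leaves in $B$ lie in the part of $\top$, the negative ones lie in the part of $\bot$, and no two leaves in $B$ are complementary. Hence $B$ contains a witness. ∎

**Lemma 8.** *If $\Phi$ has a witness, then $(G,k)$ has a solution.*

*Proof.* Let $B$ consist of the hubs and the nodes of a witness $W$. Partition $B$ as follows. Each hub starts a class, and each AND node forms a class by itself. Positive leaves join $\top$ and negative leaves join $\bot$. Each OR node joins $h(q)$, where $q$ is its child outside $W$.

These classes are independent in $G$. This is clear for those of $\top$ and $\bot$. An OR node adjacent to an $a$-hub is placed with a $b$-hub and vice versa, and adjacent OR nodes have hubs with different letters. Add all missing edges between distinct classes. This adds at most $k$ edges and makes $B$ multipartite, with the classes as its parts.

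The set $B$ is closed in the new graph. Indeed, the neighbours in $B$ of a guard lie in one part, since $W$ has no complementary literals. The neighbours in $B$ of a node $q\notin W$ are $h(q)$ and possibly its parent, which was then placed with $h(q)$.

Since $B$ contains no prison, Lemma 4 shows that no prison of the new graph contains an edge inside $B$. The $K_4$ of such a prison would therefore be a clique of $G$ with at most one hub. It would contain no guard, as ties are independent. So it would contain three pairwise adjacent nodes of a tree, which is impossible. ∎

*Proof of Theorem 2.* The construction takes polynomial time and has $k=O((n+\log t)^2)$. By Lemmas 7 and 8, $(G,k)$ is a yes-instance exactly when some $\varphi_i$ is satisfiable. ∎

## 4 Polynomial kernel for Prison-Free Edge Deletion

Let $(G,k)$ be an instance of Prison-Free Edge Deletion.

### 4.1 A small modulator and two reduction rules

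A *sunflower* is a family of sets any two of which have the same intersection, called the *core*. The sunflower lemma of Erdős and Rado [8] (see also [6]) says that any family of more than $d!\,(a-1)^d$ sets of size $d$ contains a sunflower with $a$ members, and that one can be found in polynomial time.

**Lemma 9.** *In polynomial time we can find a set $S$ of at most $600(k+1)^5$ vertices with the following property. If $A$ is a set of at most $k$ edges and $G[S]-A$ is prison-free, then every prison of $G$ contains an edge of $A\cap E(G[S])$.*

*Proof.* Start with the family $\mathcal P$ of all prisons of $G$. While $|\mathcal P|>5!\,(k+1)^5$, find a sunflower with $k+2$ members and discard one of them. Let $S$ be the union of the final family.

Say that an edge set *hits* a prison if the prison contains one of its edges. If a set of at most $k$ edges hits the $k+1$ retained members of a sunflower, then one of its edges lies in two of them. That edge lies in the core, and hence in the discarded member. By induction, at most $k$ edges that hit every member of the final family hit every prison of $G$. This applies to $A\cap E(G[S])$. ∎

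**Reduction Rule 1.** Suppose that a prison contains at most one edge of $G[S]$. If it contains none, or if $k=0$, reject. Otherwise delete that edge and decrease $k$ by one.

**Reduction Rule 2.** If $B$ is closed, and $G[B]$ is prison-free and has an edge, delete all edges of $G[B]$.

**Lemma 10.** *Both rules are safe and can be applied in polynomial time.*

*Proof.* For Rule 1, Lemma 9 says that every solution contains an edge of $G[S]$ from the prison in question. Prisons can be listed by brute force.

For Rule 2, let $G'$ be the resulting graph, let $A$ be a solution for either $G$ or $G'$, and put $A'=A\setminus E(G[B])$. We claim that $A'$ is a solution for both graphs. Suppose that $P$ is a prison of $G-A'$ or of $G'-A'$. On $B$ these graphs induce $G[B]$ and an edgeless graph, so $P\not\subseteq B$. By Lemma 4, $P$ contains no edge of $G[B]$. Then $P$ is a prison of both $G-A$ and $G'-A$, a contradiction.

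To test Rule 2, compute for each edge the smallest closed set containing it, by repeatedly adding vertices that see an edge of the current set. If the rule applies to $B$, it applies to the set computed from any edge of $G[B]$. ∎

We apply the rules exhaustively, recomputing $S$ after each application. Every application rejects or deletes an edge, so this takes polynomial time. From now on neither rule applies. Therefore:

- **(R1)** every prison of $G$ contains at least two edges of $G[S]$;
- **(R2)** no multipartite set that contains an edge is closed in $G$.

### 4.2 The structure outside the modulator

Call a set of five vertices *dense* if it spans at least nine edges of $G$. A dense set is multipartite with at least four parts. Write $\bar S=V(G)\setminus S$. The next lemma is used only to bound the size of the kernel.

**Lemma 11.** *There is a family $\mathcal F$ of at most $|S|^2$ multipartite subsets of $\bar S$ such that*

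1. *no two distinct members of $\mathcal F$ share a $K_4$, and*
2. *every dense set is contained in $S\cup F$ for some $F\in\mathcal F$.*

*Proof.* Let $e=st$ be an edge of $G[S]$. By (R1), the graph $G_e=G[\bar S\cup\{s,t\}]$ is prison-free. Hence $s$, $t$ and the vertices of $\bar S$ that see $e$ form a multipartite set. Extend it to a maximal multipartite set $B_e$ of $G_e$, and put $F_e=B_e\setminus S$. Let $\mathcal F$ be the family of all sets $F_e$.

If $F_e$ and $F_f$ share a $K_4$, then Corollary 6, applied in $G_e$, gives $F_f\subseteq F_e$. By symmetry the two sets are equal. This proves the first item.

For the second, extend a given dense set to a maximal multipartite set $B$ of $G$. We claim that $B\cap S$ contains an edge. By (R2), some $v\notin B$ sees an edge of $G[B]$. By Lemma 5 and maximality, $B\cup\{v\}$ contains a prison $Q$, and by (R1), $Q$ contains two edges of $G[S]$. If the claim fails, these edges are $va$ and $vb$, where $a$ and $b$ lie in the same part of $B$. Then $a$ and $b$ have the same neighbours in $Q$. This is impossible, since non-adjacent vertices of a prison have degrees two and three.

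Order the parts of $B$ so that those contained in $S$ come first and those disjoint from $S$ come last. By the claim, we can pick $s\in S$ from the first part and $t\in S$ from the second. Let $e=st$. It suffices to show that $B\setminus S\subseteq B_e$.

If the third part is contained in $S$, then so are the first two. In this case every vertex of $B\setminus S$ sees $e$ and lies in $B_e$. Otherwise, pick $x,y\in\bar S$ from the third and fourth parts. Both see $e$, so the multipartite set $(B\setminus S)\cup\{s,t\}$ shares the clique $\{s,t,x,y\}$ with $B_e$. By Corollary 6, applied in $G_e$, it is contained in $B_e$. ∎

### 4.3 Greedy marking

Let $P$ be a dense set and let $x\in P$. A *substitute for $x$ in $P$* is a vertex $y\notin P$ that has the same neighbours as $x$ in $P\setminus\{x\}$.

**Marking Rule.** Initially, exactly the vertices of $S$ are marked. Mark an unmarked vertex $x$ if it lies in a dense set $P$ such that

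- **(M1)** every non-neighbour of $x$ in $P\setminus\{x\}$ is marked, and
- **(M2)** at most $k$ substitutes for $x$ in $P$ are marked.

Apply this rule to one vertex at a time, in any order, for as long as possible. Let $X$ be the final set of marked vertices. Condition (M1) is what keeps $X$ small: without it, a large complete multipartite graph with parts of size two could be marked entirely.

**Lemma 12.** *The instances $(G,k)$ and $(G[X],k)$ are equivalent.*

*Proof.* A solution for $G$ restricts to one for $G[X]$. Conversely, let $A\subseteq E(G[X])$ be a solution for $G[X]$, and suppose that $G-A$ has a prison. Choose such a prison $P$ with as few vertices outside $X$ as possible. It has at least one such vertex $x$, and no edge of $A$ is incident with $x$.

The set $P$ contains an edge of $A$, since otherwise it would be a prison of $G$ that contradicts Lemma 9. So $P$ is dense. Suppose that $x$ has a non-neighbour $r\in P\setminus\{x\}$ in $G$. Then the two non-edges of the prison are $xr$ and an edge of $A$. Their common end is not $x$, so it is $r$, and hence $r\in X$. Thus (M1) holds for $x$ and $P$.

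Since $x$ was not marked, (M2) fails, and $X$ contains $k+1$ substitutes for $x$ in $P$. One of them, say $y$, is not joined to $P$ by any edge of $A$. Then $(P\setminus\{x\})\cup\{y\}$ is a prison of $G-A$ with fewer vertices outside $X$, a contradiction. ∎

**Lemma 13.** $|X|=O(k^{52})$.

*Proof.* For each $x\in X\setminus S$, let $P_x$ be the dense set that was used to mark it. By Lemma 11, we can choose $F\in\mathcal F$ with $P_x\subseteq S\cup F$. Give $x$ the *label*
$$(F,\ P_x\cap S,\ N(x)\cap P_x\cap S).$$
Since $|P_x\cap S|\le4$, there are at most $\lambda=O(|S|^4)$ labels with a given first entry.

Let $x$ and $y\notin P_x$ have the same label, with first entry $F$. They have the same neighbours in $P_x\cap S$, and the rest of $P_x$ lies in the multipartite set $F$, as does $y$. So $y$ is a substitute for $x$ in $P_x$ in each of the following cases:

- **(a)** $x$ and $y$ lie in the same part of $F$;
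- **(b)** neither the part of $x$ nor the part of $y$ meets $P_x\setminus\{x\}$.

Fix $F\in\mathcal F$ and a label with first entry $F$. Among the vertices with this label in a given part of $F$, let $x$ be the last one marked. At most four of the others lie in $P_x$, and the rest are substitutes by (a). By (M2), each part of $F$ therefore contains at most $k+5$ vertices with this label.

It remains to count the parts of $F$ that meet $X$. Call the first vertex marked in such a part a *leader* of $F$. The leaders of $F$ form a clique. Those whose label starts with a given $F'\ne F$ lie in $F\cap F'$, so there are at most three of them by Lemma 11.

Now consider the leaders of $F$ with a given label starting with $F$, and let $x$ be the last one marked. The part of $x$ does not meet $P_x\setminus\{x\}$, because by (M1) any vertex in this intersection would have been marked before $x$. The other leaders lie in distinct parts, at most four of which meet $P_x\setminus\{x\}$, and the rest are substitutes by (b). By (M2), at most $k+5$ leaders of $F$ have this label.

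Thus at most $3|\mathcal F|+\lambda(k+5)$ parts of $F$ meet $X$, and each of them contains at most $\lambda(k+5)$ vertices whose label starts with $F$. Summing over $F\in\mathcal F$ gives
$$|X\setminus S|\le|\mathcal F|\cdot\bigl(3|\mathcal F|+\lambda(k+5)\bigr)\cdot\lambda(k+5)=O(|S|^{10}k^2).$$
The lemma follows from $|S|=O(k^5)$. ∎

*Proof of Theorem 3.* Apply Reduction Rules 1 and 2 exhaustively, run the Marking Rule, and output $(G[X],k)$. The rules are safe and take polynomial time by Lemma 10. The marking has at most $|V(G)|$ steps, each of which is found by inspecting all five-vertex sets. The output is equivalent to the input by Lemma 12 and has $O(k^{52})$ vertices by Lemma 13. ∎

## 5 Conclusions

Both kernelization results of [1] follow quickly once one knows that maximal multipartite sets containing a $K_4$ are closed. For completion, a closed set propagates through a formula tree and evaluates it. For deletion, the edges of the modulator index a small family of multipartite sets that covers all dense sets, and this bounds a greedy marking process.

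We have not optimized the exponent. It would be interesting to know how close a kernel that outputs a subgraph of its input can come to the bound of [13]. Whether Prison-Free Edge Editing has a polynomial kernel, a question raised in [1], remains open.
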